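# Self-adjoint extensions of magnetic Laplacians on rough domains and their boundary space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe by boundary conditions all self-adjoint extensions of $(-i\nabla+A)^2$ on every open set whose complement has a uniform lower volume density. The potential need only be measurable and may blow up at the boundary. The boundary space does not depend on $A$, and the parametrization is gauge covariant. We also compute this space. On every Lipschitz domain it is given by a singular integral. On planar domains bounded by quasicircles, and on $C^1$, convex and Reifenberg flat domains in every dimension, it is a Besov space built from harmonic measure.

## 1. Previous results

Let $H^A=(-i\nabla+A)^2$ on an open set $\Omega\subset\mathbb R^n$, $n\ge2$. The abstract theory of Krein, Vishik and Birman describes self-adjoint extensions by operators on a deficiency space. The problem is to turn this description into boundary conditions in a concrete boundary space.

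- Grubb [Gru] did this for smooth domains.
- Gesztesy and Mitrea [GM] treated the Laplacian on bounded quasi-convex domains, a class of Lipschitz domains with $H^2$ regularity. Their boundary space is $N^{1/2}=\{g\in L^2(\partial\Omega): g\nu\in H^{1/2}(\partial\Omega)^n\}$, where $\nu$ is the outer normal.
- De Oliveira and Monteiro [OM, Theorem 5.4] treated $H^A$ on quasi-convex domains with compact boundary, for $A\in W^{1,\infty}$. They parametrize the extensions by unitary operators on $N^{1/2}$, independently of $A$. On bounded connected domains they also show that $A$ is gauge trivial if a unimodular $W^{2,\infty}$ multiplier carries one extension to an extension of the Laplacian [OM, Theorem 5.14].
- Behrndt and Micheler [BM], and Behrndt, Gesztesy and Mitrea [BGM], reached all bounded Lipschitz domains for the Laplacian and for $-\Delta+V$. Their boundary space $\mathscr G_N$ is *defined* as the range of the Neumann trace on the domain of the Dirichlet operator, with the quotient norm.

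The space $N^{1/2}$ cannot be used in general, since $H^2$ regularity fails even on $C^1$ domains [JK2]. I know of no earlier explicit description of $\mathscr G_N$ for general Lipschitz domains.

## 2. Results

Throughout, $\Omega\subsetneq\mathbb R^n$ is a nonempty open set such that
$$|B(\xi,r)\setminus\Omega|\ge c_0r^n\qquad(\xi\in\partial\Omega,\ 0<r\le1).\tag{T}$$
The set may be disconnected, and its boundary may be fractal or noncompact.

Put $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\rho=\min(\delta,1)$. Unmarked norms are $L^2$ norms for functions and total variation norms for measures. Inner products are linear in the first slot. By Lemma 5 below, $\|u/\rho\|\le C_H\|u\|_{H^1}$ on $H_0^1(\Omega)$.

Set $s_\Omega=1/2$ if $\Omega$ is a Lipschitz domain with compact boundary, and $s_\Omega=\min(1/2,1/C_H)$ otherwise. A measurable field $A:\Omega\to\mathbb R^n$ is **admissible** if
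$$|A|\le C\rho^{-s}\quad\text{for some }0\le s<s_\Omega.$$
In particular every bounded measurable field is admissible.

Write $\nabla_A=\nabla+iA$. Since $|A|\le\varepsilon/\rho+C_\varepsilon$, the form $q_A(u,v)=(\nabla_Au,\nabla_Av)$ is closed on $H^1_0(\Omega)$, with form norm equivalent to the $H^1$ norm. Its operator $H_D^A$ has domain
$$\mathcal D_A=\{u\in H_0^1(\Omega):H^Au\in L^2(\Omega)\}.$$
Put $R_A=(H_D^A+1)^{-1}$. Let $H^A_{\min}$ be the closure of the restriction of $H^A_D$ to functions with compact support in $\Omega$, and let $H^A_{\max}=(H^A_{\min})^*$. For locally Lipschitz $A$, interior regularity shows that $H^A_{\min}$ is the usual closure of $H^A|_{C_c^\infty(\Omega)}$.

Let $\theta_\varepsilon=\min\{1,(\delta/\varepsilon-1)_+\}$ on $\Omega$, extended by zero. We define the inner normal derivative by
$$\partial u=\lim_{\varepsilon\to0}\nabla u\cdot\nabla\theta_\varepsilon\quad\text{in }\mathscr D'(\mathbb R^n).$$

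**Theorem 1 (all extensions).** *Let $A$ be admissible.*

*(a) For $u\in\mathcal D_A$, the limit $\partial u$ exists and is a Radon measure on $\partial\Omega$. The kernel of $\partial$ on $\mathcal D_A$ is $\operatorname{dom}H^A_{\min}$. The range $\mathcal N=\partial\mathcal D_A$ does not depend on $A$. We give it the quotient Hilbert norm from $\mathcal D_0$.*

*(b) For $u\in\operatorname{dom}H^A_{\max}$, define $\gamma_Nu\in\mathcal N$, and $\gamma_Du$ in the antidual $\mathcal N^*$, by*
$$\gamma_Nu=\partial R_A(H^A_{\max}+1)u,\qquad \langle\gamma_Du,\partial w\rangle=(u,H^Aw)-(H^A_{\max}u,w)\quad(w\in\mathcal D_A).$$
*Let $\Lambda:\mathcal H\to\mathcal N$ be any bounded bijection from a Hilbert space, for example the identity of $\mathcal N$. Then the boundary conditions*
$$i(1+U)\Lambda^{-1}\gamma_Nu=(1-U)\Lambda^*\gamma_Du\tag{1}$$
*give a bijection $U\mapsto H_U^A$ from the unitary operators on $\mathcal H$ onto the self-adjoint extensions of $H^A_{\min}$.*

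*(c) The exponent $1/2$ is sharp. On the unit disc there is a smooth $A$ with $|A|\le C\rho^{-1/2}$ and a function $u\in\mathcal D_A$ with $\partial u\notin\mathcal N$.*

On a quasi-convex domain with surface measure $\sigma$, we have $\mathcal N=N^{1/2}\sigma$ by [GM, OM]. Then (1) is the parametrization of [OM] at spectral parameter $-1$, up to sign conventions.

A **gauge map** from $A'$ to $A$ is a locally Lipschitz function $J$ on $\Omega$ with $|J|=1$ and $\nabla J=i(A'-A)J$.

**Theorem 2 (gauge covariance and rigidity).** *There is a Radon measure $m$ on $\partial\Omega$ and, for each admissible $A$, a bounded bijection $\Lambda_A:L^2(m)\to\mathcal N$ with the following properties. Use $\Lambda_A$ in (1), and let $A,A'$ be admissible.*

*(a) Every gauge map $J$ from $A'$ to $A$ has a unimodular boundary value $j\in L^\infty(m)$, and*
$$\bar JH_U^AJ=H^{A'}_{\bar jUj}\quad\text{for every unitary $U$ on }L^2(m).$$
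*If $J$ is continuous on $\overline\Omega$, then $j=J|_{\partial\Omega}$.*

*(b) Let $J$ be merely measurable and unimodular. Suppose $\bar JH^A_UJ=H^{A'}_{U'}$ for one pair $U,U'$. Then $J$ is a gauge map from $A'$ to $A$, so (a) holds for all extensions.*

The proof of covariance in [OM, Theorem 5.10] assumes an inner product on $N^{1/2}$ for which all unimodular multipliers are unitary. No equivalent norm on $H^{1/2}(S^1)$ has this property, because $\|e^{ikx_1}\|_{H^{1/2}}\to\infty$. The operators $\Lambda_A$ remove this assumption.

The next two theorems identify $\mathcal N$, and are of interest already for $A=0$. On bounded Lipschitz domains, $\mathcal N=\mathscr G_N\sigma$.

**Theorem 3 (all Lipschitz domains).** *Let $\Omega$ be a Lipschitz domain with compact boundary, and put*
$$\mathcal Rg(x)=\frac1{|S^{n-1}|}\,\mathrm{p.v.}\!\int_{\partial\Omega}\frac{x-y}{|x-y|^n}\,g(y)\,d\sigma(y).$$
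*Then, with equivalence of the natural norms,*
$$\mathcal N=\{g\sigma:\ g\in L^2(\sigma),\ \tfrac12g\nu+\mathcal Rg\in H^{1/2}(\partial\Omega)^n\}.$$

A domain with compact boundary is **NTA** if there are $M$ and $r_0$ such that:

- for $\xi\in\partial\Omega$ and $r<r_0$, both $B(\xi,r)\cap\Omega$ and $B(\xi,r)\setminus\overline\Omega$ contain a "corkscrew" ball of radius $r/M$;
- any $x,y\in\Omega$ with $|x-y|<r_0$ are joined in $\Omega$ by a curve of length at most $M|x-y|$ on which $\delta(z)\ge\min(|z-x|,|z-y|)/M$.

Let $\omega$ be harmonic measure with a fixed pole $x_0\in\Omega$. For a finite complex measure $\mu$ on $\partial\Omega$, put
$$\alpha_\mu(x,r)=\inf_{c\in\mathbb C}|\mu-c\omega|(B(x,r)),\qquad
\|\mu\|_{\mathcal B}^2=\|\mu\|^2+\int_0^1\!\!\int_{\mathbb R^n}\Big(\frac{\alpha_\mu(x,r)}{r^n}\Big)^2dx\,\frac{dr}r .$$
Let $\mathcal B$ be the Banach space of measures with finite norm. This is the mean oscillation description of $H^{1/2}$, with harmonic measure in place of surface measure.

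**Theorem 4 (harmonic measure description).** *Let $\Omega$ be an NTA domain with compact boundary. Then $\mathcal B\subset\mathcal N$ continuously. Moreover $\mathcal N=\mathcal B$, with equivalent norms, in each of the following cases.*

*(a) $n=2$ and $\partial\Omega$ is a finite union of disjoint quasicircles.*

*(b) There is $r_1>0$ such that, for all $\xi\in\partial\Omega$ and $r<r_1$, some convex set $K$ satisfies $|(\Omega\triangle K)\cap B(\xi,r)|\le\varepsilon_0r^n$. Here $\varepsilon_0=\varepsilon_0(n,M)>0$.*

*In contrast, there is an NTA domain in $\mathbb R^3$, with a choice of pole, for which $\mathcal N\ne\mathcal B$.*

Case (a) includes all planar Lipschitz domains with compact boundary, and the exterior of an Aharonov–Bohm solenoid whose cross-section is a Koch snowflake. Case (b) includes bounded $C^1$ domains, bounded convex domains and sufficiently flat Reifenberg domains, which are NTA by [KT].

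Case (a) uses the 2026 solution of Brennan's conjecture [O, BIPS], stated as (11) below. Nothing else in the paper depends on it. I do not know whether $\mathcal N=\mathcal B$ for every Lipschitz domain when $n\ge3$; those domains are covered by Theorem 3.

## 3. Proof of Theorem 1

For $u\in H^1_{\rm loc}(\Omega)$ and smooth $\eta$, we have in $\Omega$
$$H^Au=-\Delta u-i\operatorname{div}(Au)-iA\cdot\nabla u+|A|^2u,\tag{2}$$
$$H^A(\eta u)=\eta H^Au-2\nabla\eta\cdot\nabla_Au-u\Delta\eta.\tag{3}$$
By (3), $H^A_{\min}$ is densely defined. For $0\le t\le1$ put
$$V_t=\{u\in H^1_{\rm loc}(\Omega):\ \rho^{-1-t}u,\ \rho^{-t}\nabla u\in L^2(\Omega)\}.$$
For rough $A$ the spaces $\mathcal D_A$ and $\mathcal D_0$ differ. We will show that they agree modulo $V_1$, and that $V_1$ is exactly what $\partial$ annihilates.

A tilde denotes extension by zero, and $\mathcal M$ is the Hardy–Littlewood maximal operator.

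### 3.1 Weighted estimates

**Lemma 5.** *If $f\in H^1(\mathbb R^n)$ vanishes a.e. off $\Omega$, then $\|f/\rho\|_{L^2(\Omega)}\le C_H\|f\|_{H^1}$. These functions form the space $H^1_0(\Omega)=V_0$. If also $f\in H^2(\mathbb R^n)$, then $f\in V_1$.*

*Proof.* We use the pointwise method of [H]. Let $x\in\Omega$ with $\delta(x)<1$, and let $B_x=B(x,2\delta(x))$. By (T), $f$ vanishes on a fixed proportion of $B_x$. So by [GT, Lemma 7.16], for a.e. such $x$,
$$|f(x)|\le C\int_{B_x}\frac{|\nabla f(y)|}{|x-y|^{n-1}}dy\le C\delta(x)\,\mathcal M(1_{B_x}|\nabla f|)(x).$$
The maximal theorem gives the inequality. Cutting off with $\theta_\varepsilon$, and then at infinity, gives $V_0\subset H_0^1$.

If $f\in H^2$, the inequality applies to $\nabla f$. Since $\rho\le3\delta(x)$ on $B_x$, the display then gives $|f|/\rho^2\le C\mathcal M(1_\Omega|\nabla f|/\rho)$ where $\delta<1$. ∎

**Lemma 6.** *Let $0\le s<s_\Omega$. If $u\in H_0^1(\Omega)$ and $\Delta u\in\rho^{-s}L^2$, then $u\in V_s$.*

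*Proof.* Suppose first that $s<1/C_H$. Put $F=(1-\Delta)u$, $g=(\rho+\varepsilon)^{-s}$ and $w=gu$. Testing the equation with $g^2u$ gives
$$\|w\|_{H^1}^2\le s^2\|w/\rho\|^2+\|\rho^{1-s}F\|\,\|w/\rho\|.$$
Here $\rho^{1-s}F\in L^2$ because $s<1/2$. By Lemma 5, $w$ is bounded in $V_0$ uniformly in $\varepsilon$. Let $\varepsilon\to0$.

If $\Omega$ is Lipschitz with compact boundary, a cutoff reduces to bounded $\Omega$. The fractional Hardy inequality [Gri, Theorem 1.4.4.4] gives $H_0^{1+s}\subset V_s$ and, by duality, $\rho^{-s}L^2\subset H^{-s}\subset H^{s-1}$. Finally, $\Delta:H_0^{1+s}\to H^{s-1}$ is an isomorphism for $0\le s<1/2$ [JK2]. ∎

**Lemma 7.** *Let $A$ be admissible and $0\le t\le1$. For each vector field $Y\in\rho^tL^2$ there is $w\in V_t$ with $H^Aw-\operatorname{div}Y\in\rho^{t-1}L^2$.*

*Proof.* Consider the form
$$b(w,\varphi)=\int_\Omega\nabla_Aw\cdot\overline{\nabla_A(\rho^{-2t}\varphi)}+\lambda\int_\Omega\rho^{-2-2t}w\bar\varphi .$$
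Since $|A|\le C/\rho$ and $|\nabla\rho|\le1$, it is bounded on $V_t$, and
$$\operatorname{Re}b(w,w)\ge\tfrac12\|\rho^{-t}\nabla w\|^2+(\lambda-C)\|\rho^{-1-t}w\|^2 .$$
For large $\lambda$, the Lax–Milgram theorem gives $w\in V_t$ with $b(w,\varphi)=-\int Y\cdot\nabla(\rho^{-2t}\bar\varphi)$ for all $\varphi\in V_t$. Thus $H^Aw-\operatorname{div}Y=-\lambda\rho^{-2}w\in\rho^{t-1}L^2$. ∎

**Proposition 8.** *Put $\mathcal W=\mathcal D_0+V_1$. Then $\mathcal W\subset V_s$ for $0\le s<s_\Omega$, and $\mathcal D_A+V_1=\mathcal W$ for every admissible $A$.*

*Proof.* The inclusion follows from Lemma 6.

Let $|A|\le C\rho^{-s}$ and $u\in\mathcal D_A\subset V_0$. Then $Au\in\rho^{1-s}L^2$, and (2) gives $-\Delta u-\operatorname{div}(iAu)\in\rho^{-s}L^2$. Lemma 7, with zero potential and $t=1-s$, gives $w\in V_{1-s}\subset V_s$ with $\Delta(u-w)\in\rho^{-s}L^2$. By Lemma 6, $u\in V_s$. So both $\mathcal D_A$ and $\mathcal D_0$ lie in $V_s$.

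For $u\in V_s$ we have $Au\in\rho L^2$, and the last two terms of (2) lie in $L^2$. Now apply Lemma 7 with $t=1$. If $u\in\mathcal D_A$, use zero potential and $Y=iAu$ to find $w\in V_1$ with $u-w\in\mathcal D_0$. If $u\in\mathcal D_0$, use potential $A$ and $Y=-iAu$ to find $w\in V_1$ with $u-w\in\mathcal D_A$. ∎

### 3.2 The normal derivative

By Cauchy–Schwarz,
$$Y\in\rho L^2\quad\Longrightarrow\quad|Y||\nabla\theta_\varepsilon|\to0\ \text{ in }L^1_{\rm loc}(\mathbb R^n).\tag{4}$$
Hence $\partial=0$ on $V_1$.

For $u\in\mathcal D_A$ and $\varphi\in C_c^\infty(\mathbb R^n)$, test $H^Au$ with $\theta_\varepsilon\varphi$. By Proposition 8, $Au\in\rho L^2$ and $A\cdot\nabla_Au\in L^2$. So $\partial u$ exists and satisfies Green's formula
$$\langle\partial u,\bar\varphi\rangle=\int_\Omega\big((H^Au)\bar\varphi-\nabla_Au\cdot\overline{\nabla_A\varphi}\big).\tag{5}$$
The inclusion $\mathcal D_A\subset V_s$ is continuous by the closed graph theorem, so $\partial:\mathcal D_A\to\mathscr D'$ is continuous.

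Thus $\partial$ is defined on $\mathcal W$, and $\partial\mathcal D_A=\partial\mathcal W=\mathcal N$ is independent of $A$. By (4), $\partial(\varphi u)=\varphi\,\partial u$. For $u\in\mathcal D_0$, formula (5) says that
$$\Delta\tilde u=\widetilde{\Delta u}+\partial u\quad\text{in }\mathbb R^n.\tag{6}$$

If $u\in\mathcal D_0$ and $\partial u=0$, then $\tilde u\in H^2(\mathbb R^n)$ by (6), so $u\in V_1$ by Lemma 5. Therefore the kernel of $\partial$ on $\mathcal W$ is $V_1$.

Let $u\in\mathcal D_A\cap V_1$, and let $\zeta_\varepsilon$ be $\theta_\varepsilon$ mollified at scale $\varepsilon/2$. By (3), $\zeta_\varepsilon u\to u$ in graph norm. A further cutoff at infinity shows that $u\in\operatorname{dom}H^A_{\min}$. Conversely, $\partial$ vanishes on $\operatorname{dom}H^A_{\min}$ by continuity.

The next lemma completes the proof of (a). Its positivity argument is the classical one for balayage; compare [BP].

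**Lemma 9.** *There is a Radon measure $m$ on $\partial\Omega$ such that each $\mu\in\mathcal N$ equals $fm$ with $f\in L^2(m)$. The map $\mu\mapsto f$ is continuous and has dense range. Also*
$$\|\partial u\|\le\|(1-\Delta)u\|_{L^1(\Omega)}\qquad(u\in\mathcal D_0).\tag{7}$$

*Proof.* Put $SF=\partial R_0F$. Let $F\ge0$, so that $u=R_0F\ge0$, and let $0\le\varphi\in C_c^\infty(\mathbb R^n)$. Test $(1-\Delta)u=F$ with $\varphi\min(u/\varepsilon,1)$ and drop the nonnegative term containing $|\nabla u|^2$. In the limit,
$$\int(\nabla u\cdot\nabla\varphi+u\varphi)\le\int F\varphi .$$
By (5), $SF$ is a positive measure. It is supported on $\partial\Omega$.

By (6), $\int\varphi\,dSF=\int F\varphi-\int u(1-\Delta)\varphi$. For $0<a\le1$, the function $\varphi_a=\exp(-a\sqrt{1+|x|^2})$ lies in $H^2$ and satisfies $(1-\Delta)\varphi_a\ge0$. Cutting it off and using Fatou's lemma gives
$$\int\varphi_a\,dSF\le\int F\varphi_a .$$
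Letting $a\to0$ gives (7), since $|SF|\le S|F|$ for complex $F$. Taking $a=1$ shows that the measures $m_R=S1_{\Omega\cap B(0,R)}$ increase to a Radon measure $m$.

For $F=\sum a_i1_{E_i}$ with disjoint bounded sets $E_i\subset\Omega$, (7) and Cauchy–Schwarz give
$$\Big|\int\varphi\,dSF\Big|\le\sum_i|a_i||E_i|^{1/2}\Big(\int|\varphi|^2\,dS1_{E_i}\Big)^{1/2}\le\|F\|\,\|\varphi\|_{L^2(m)} .$$
By density this holds for all $F\in L^2$. Hence $SF=fm$ with $\|f\|_{L^2(m)}\le\|F\|$.

Finally, $\mathcal N$ contains every $\varphi m_R$. A function orthogonal to all the densities therefore vanishes $m_R$-a.e. for each $R$, and so $m$-a.e. ∎

### 3.3 Parts (b) and (c)

Let $\mathcal K=\ker(H^A_{\max}+1)$ and $T=\Lambda^{-1}\partial R_A$. By (a) and the closed graph theorem, $T:L^2(\Omega)\to\mathcal H$ is bounded and onto, with kernel $\operatorname{ran}(H^A_{\min}+1)=\mathcal K^\perp$. So $T^*:\mathcal H\to\mathcal K$ is an isomorphism.

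Each $u\in\operatorname{dom}H^A_{\max}$ is uniquely $u_D+h_u$, with $u_D=R_A(H^A_{\max}+1)u\in\mathcal D_A$ and $h_u\in\mathcal K$. The expression defining $\langle\gamma_Du,\partial w\rangle$ equals $(h_u,(H^A+1)w)$, so $\gamma_Du$ is well defined. The maps $\Gamma_0=\Lambda^*\gamma_D$ and $\Gamma_1=\Lambda^{-1}\gamma_N$ satisfy
$$T^*\Gamma_0u=h_u,\qquad\Gamma_1u=T(H^A+1)u_D.\tag{8}$$
Hence $(\Gamma_0,\Gamma_1)$ maps onto $\mathcal H\times\mathcal H$, and
$$\begin{aligned}(H^A_{\max}u,v)-(u,H^A_{\max}v)&=((H^A+1)u_D,h_v)-(h_u,(H^A+1)v_D)\\&=(\Gamma_1u,\Gamma_0v)-(\Gamma_0u,\Gamma_1v).\end{aligned}$$
So $(\mathcal H,\Gamma_0,\Gamma_1)$ is a boundary triple. For any boundary triple, the conditions $i(1+U)\Gamma_1u=(1-U)\Gamma_0u$ parametrize the self-adjoint extensions bijectively [BGP, Theorems 1.2 and 1.12]. This proves (b).

For (c), let $p(z)=\operatorname{Re}\sum_{k\ge1}2^{-k/2}z^{2^k}$ and $A=\nabla p$ on the disc. Then $|A|\le C\rho^{-1/2}$. The function $u=e^{-ip}(1-|z|^2)$ lies in $\mathcal D_A$, and $\partial u=2e^{-ip}\sigma$.

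The Fourier series of $p$ shows that $p\notin H^{1/2}(S^1)$. Since $p$ is continuous, $|e^{-ip(x)}-e^{-ip(y)}|\ge\frac12|p(x)-p(y)|$ for nearby $x,y$. So $e^{-ip}\notin H^{1/2}(S^1)$, whereas $\mathcal N=H^{1/2}(S^1)\sigma$. ∎

## 4. Proof of Theorem 2

Under (T) alone, a gauge map need not extend continuously to $\overline\Omega$. We obtain its boundary value from the following estimate.

**Lemma 10.** *If $u\in\mathcal W$ has bounded support, then*
$$\limsup_{\varepsilon\to0}\int|\nabla u||\nabla\theta_\varepsilon|\le C(n,c_0)\,\|\partial u\| .$$

*Proof.* By (4) and a cutoff, we may assume $u\in\mathcal D_0$. By (6), $\lambda=\Delta\tilde u$ is a finite measure with $|\lambda|(\partial\Omega)=\|\partial u\|$.

Let $B=B(\xi,r)$ with $\xi\in\partial\Omega$ and $r\le1$, and let $E=B\setminus\Omega$. For each $\eta>0$, every harmonic vector field $Y$ on $2B$ satisfies
$$\int_B|Y|\le C(\eta,n,c_0)\int_E|Y|+\eta\int_{2B}|Y| .$$
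Otherwise, scaling and normal families would give a nonzero harmonic $Y$ and subsets $E_k$ of the unit ball with $|E_k|\ge c_0$ and $\int_{E_k}|Y|\to0$. This is impossible, because the zero set of $Y$ has measure zero.

Let $p$ be the Newtonian potential with $\Delta p=1_{2B}\lambda$, so that $\int_{2B}|\nabla p|\le Cr|\lambda|(2B)$. Take $Y=\nabla(\tilde u-p)$, which equals $-\nabla p$ a.e. on $E$. We obtain
$$\int_B|\nabla\tilde u|\le C_\eta r|\lambda|(2B)+\eta\int_{2B}|\nabla\tilde u| .$$
Sum this with $r=2\varepsilon$ over a maximal $\varepsilon$-separated subset of $\partial\Omega$, and fix $\eta$ small. For $b(\varepsilon)=\varepsilon^{-1}\int_{\delta<\varepsilon}|\nabla\tilde u|$, the result is
$$b(\varepsilon)\le C|\lambda|(\{\delta<4\varepsilon\})+\tfrac12b(4\varepsilon)\qquad(\varepsilon\le\tfrac12).$$
Iteration shows that $b$ is bounded. Taking upper limits then gives $\limsup b\le2C\|\partial u\|$. The integral in the lemma is at most $2b(2\varepsilon)$. ∎

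**Part (a).** Identify $\mathcal N$ with a dense subspace of $L^2(m)$ by Lemma 9. Regard $S_A=\partial R_A$ as an operator $L^2(\Omega)\to L^2(m)$, and put
$$\Lambda_A=(S_AS_A^*)^{1/2}.$$
This normalization follows the idea of [BM]. By polar decomposition, $\Lambda_A$ has range $\mathcal N$. It is injective because this range is dense, and it is bounded into $\mathcal N$ by the closed graph theorem.

Let $J$ be a gauge map from $A'$ to $A$. Then $\nabla_A(Ju)=J\nabla_{A'}u$, and $JV_t=V_t$. So $J$ intertwines the Dirichlet, minimal and maximal operators, and $J\mathcal W=\mathcal W$. Consequently $Q(\partial u)=\partial(Ju)$ defines a bijection of $\mathcal N$. It commutes with multiplication by $C_c^\infty(\mathbb R^n)$.

For $k\in\mathbb Z$ and $u\in\mathcal W$ we have $u\nabla J^k\in\rho L^2$. So (4) gives
$$Q^k\partial u=\lim_{\varepsilon\to0}J^k\,\nabla u\cdot\nabla\theta_\varepsilon .$$
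By Lemma 10, $\|Q^k\mu\|\le C\|\mu\|$ for compactly supported $\mu\in\mathcal N$, with $C$ independent of $k$. These $\mu$ are dense in $L^1(m)$.

Thus $Q$ extends to a bounded operator on $L^1(m)$ commuting with multiplications, so it is multiplication by some $j\in L^\infty(m)$. Since $|j|^k\le C$ for all $k\in\mathbb Z$, we have $|j|=1$. By localization, $Q\mu=j\mu$ for all $\mu\in\mathcal N$. If $J$ is continuous on $\overline\Omega$, then $j=J|_{\partial\Omega}$, because the measures $\nabla u\cdot\nabla\theta_\varepsilon\,dx$ are locally bounded and so converge vaguely.

We have shown that $S_AJ=jS_{A'}$. Hence $\Lambda_A=j\Lambda_{A'}\bar j$, and the operators $T$ of §3.3 satisfy $T_AJ=jT_{A'}$. By (8), $\Gamma^A_lJ=j\Gamma_l^{A'}$ for $l=0,1$. Substituting in (1) proves (a).

**Part (b).** Let $u\in\operatorname{dom}H^A_{\max}$, and let $\eta\in C_c^\infty(\Omega)$ be real. For $\psi\in\mathcal D_A$ we have $\eta\psi\in\operatorname{dom}H^A_{\min}$, so
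$$(\eta u,H^A\psi)=(\eta H^A_{\max}u,\psi)+(u,2\nabla\eta\cdot\nabla_A\psi+\psi\Delta\eta).$$
The right side is bounded by $C\|\psi\|_{H^1}$. By the spectral theorem, $\eta u$ lies in the form domain. Thus $u\in H^1_{\rm loc}$. Integrating the last term by parts shows that $\eta u\in\mathcal D_A$ and that (3) holds with $H^A_{\max}u$ on the right. In particular $\eta u\in\operatorname{dom}H^A_{\min}$.

Now let $u\in\operatorname{dom}H^{A'}_{U'}$. Apply the intertwining relation to $u$ and to $\eta u$, and use (3). This gives $\nabla\eta\cdot(\nabla_A(Ju)-J\nabla_{A'}u)=0$ for every $\eta$. Hence
$$\nabla_A(Ju)=J\nabla_{A'}u .$$
This applies to $u_k=\eta(1+H_D^{A'}/k)^{-1}\eta$, which converges to $\eta^2$ in $H^1$. So it holds for $u=\eta^2$. Taking $\eta=1$ on any ball compactly contained in $\Omega$ gives $\nabla J=i(A'-A)J$. The right side is locally bounded, so $J$ has a locally Lipschitz representative. ∎

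## 5. Proof of Theorem 3

The idea is to view $\mu$ through its potential outside $\Omega$, as in the description of duals of Bergman spaces by Cauchy transforms [NY].

Let $\Phi$ be the fundamental solution of $-\Delta$. Let $B$ be a ball containing $\partial\Omega$, and put $D=B\setminus\overline\Omega$. For $g\in L^2(\sigma)$ put $P_g=\Phi*(g\sigma)\in H^1_{\rm loc}(\mathbb R^n)$. We use three known facts.

1. Every element of $\mathcal N$ is $g\sigma$ with $g\in L^2(\sigma)$ [BGM, Theorem 1.2]. The unbounded case follows by a cutoff.
2. The nontangential maximal function of $\nabla P_g$ is in $L^2$, and its limit on $\partial\Omega$ from $D$ is $-(\frac12g\nu+\mathcal Rg)$ [CMM, V].
3. A harmonic function on a bounded Lipschitz domain, with nontangential maximal function in $L^2$, lies in $H^1$ if and only if its boundary values lie in $H^{1/2}$ [D, JK2].

By facts 2 and 3, the condition on $g$ in the theorem is equivalent to $P_g\in H^2(D)$.

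Suppose $g\sigma=\partial u$ with $u\in\mathcal D_0$. We may take $u$ of bounded support. By (6), $P_g=-\tilde u-\Phi*\widetilde{\Delta u}$. The first term vanishes on $D$, and the second lies in $H^2_{\rm loc}(\mathbb R^n)$. So $P_g\in H^2(D)$.

Conversely, suppose $P_g\in H^2(D)$, and extend $P_g|_D$ to $w\in H^2(\mathbb R^n)$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $\partial\Omega$. Then $u=\chi(w-P_g)\in H^1(\mathbb R^n)$ vanishes a.e. off $\Omega$, and its Laplacian in $\mathbb R^n$ is $g\sigma$ plus an $L^2$ function. By Lemma 5 and (6), $u\in\mathcal D_0$ and $\partial u=g\sigma$.

The norms are equivalent by the closed graph theorem. ∎

## 6. Proof of Theorem 4

Let $G$ be the Green function with pole $x_0$. For $\eta\in C_c^\infty(\mathbb R^n\setminus\{x_0\})$ we have $\eta G\in\mathcal D_0$ and $\partial(\eta G)=\eta\omega$. A *collar* is a set $\Omega\cap\{\delta<r\}$ with $r$ small.

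We use the standard local estimates for NTA domains [JK1, §4]. Let $\xi\in\partial\Omega$, let $r$ be small, and let $a$ be the centre of an interior corkscrew ball of $B(\xi,r)$. Then
$$G(x)\le C(\delta(x)/r)^\beta G(a)\ \text{ on }B(\xi,r)\cap\Omega,\qquad\omega(B(\xi,r))\approx r^{n-2}G(a).\tag{9}$$
The constants and $\beta>0$ depend only on $n$ and $M$.

By Harnack chains, $\omega$ is doubling. In a collar, $|\nabla G|\le CG/\delta$, and $G(x)\approx G(y)$ whenever $|x-y|\le C\min(\delta(x),\delta(y))$. Lemma 5, Caccioppoli's inequality and (9) give
$$\|G/\delta\|_{L^2(B(\xi,r)\cap\Omega)}\le Cr^{-1}\|G\|_{L^2(B(\xi,2r)\cap\Omega)}\le Cr^{n/2-1}G(a)\approx r^{1-n/2}\omega(B(\xi,r)).\tag{10}$$

### 6.1 The inclusion $\mathcal B\subset\mathcal N$

Let $\mu\in\mathcal B$. Let $\Xi_k$ be a maximal $2^{-k}$-separated subset of $\partial\Omega$. For a large constant $L$, put
$$a_k^2=2^{kn}\sum_{\xi\in\Xi_k}\alpha_\mu(\xi,L2^{-k})^2 .$$
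Since $\alpha_\mu$ increases with the ball, $\sum_{k\ge0}a_k^2\le C_L\|\mu\|_{\mathcal B}^2$.

Fix $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1/2)$. For small $t>4\delta(x)$ define
$$f(x,t)=\frac{\int\psi((y-x)/t)\,d\mu(y)}{\int\psi((y-x)/t)\,d\omega(y)} .$$
Replacing $\mu$ by $\mu-c\omega$ replaces $f$ by $f-c$. So, by doubling,
$$|\nabla_{x,t}^l(f-c)|\le Ct^{-l}\,\frac{|\mu-c\omega|(B(x,t))}{\omega(B(x,t))}\qquad(l=0,1,2;\ c\in\mathbb C).$$

Let $d_\varepsilon(x)$ be a fixed large multiple of the regularized distance from $(x,\varepsilon)$ to $\partial\Omega\times\{0\}$ in $\mathbb R^{n+1}$. It is smooth on $\mathbb R^n$, with
$$5(\delta+\varepsilon)\le d_\varepsilon\le C(\delta+\varepsilon),\qquad|\nabla^ld_\varepsilon|\le Cd_\varepsilon^{1-l}.$$
Put $v_\varepsilon(x)=f(x,d_\varepsilon(x))$ and $u_\varepsilon=\chi v_\varepsilon G$. Here $\chi$ is a fixed cutoff, equal to $1$ near $\partial\Omega$ and supported close to it. Then $u_\varepsilon\in\mathcal D_0$ and $\partial u_\varepsilon=v_\varepsilon\omega$.

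The layer $\Omega\cap\{2^{-k-1}<\delta+\varepsilon\le2^{-k}\}$ is covered by the balls $B(\xi,2^{1-k})$, $\xi\in\Xi_k$. On its intersection with one such ball,
$$|\Delta(v_\varepsilon G)|\le2|\nabla v_\varepsilon||\nabla G|+G|\Delta v_\varepsilon|\le C\,\frac G\delta\,\frac{2^k\alpha_\mu(\xi,L2^{-k})}{\omega(B(\xi,2^{-k}))}.$$
By (10), the integral of $|\Delta(v_\varepsilon G)|^2$ over the layer is at most $Ca_k^2$. The terms containing derivatives of $\chi$ are bounded by $C\|\mu\|$. Hence $\|\Delta u_\varepsilon\|\le C\|\mu\|_{\mathcal B}$. By Poincaré's inequality, the same bound holds for the graph norm.

For $\varepsilon=2^{-k}$, the estimate with $l=0$ gives
$$\|v_\varepsilon\omega-\mu\|\le C\sum_{\xi\in\Xi_k}\alpha_\mu(\xi,L2^{-k})\le Ca_k\to0,$$
because $\#\Xi_k\le C2^{kn}$. A weak limit point $u$ of the $u_\varepsilon$ in $\mathcal D_0$ therefore has $\partial u=\mu$. Thus $\|\mu\|_{\mathcal N}\le C\|\mu\|_{\mathcal B}$.

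### 6.2 A substitute for $H^2$ regularity

**Proposition 11.** *Suppose that every $u\in\mathcal D_0$ satisfies*
$$\frac G\delta\,\nabla\Big(\frac uG\Big)\in L^2\quad\text{on some collar.}\tag{$*$}$$
*Then $\mathcal N=\mathcal B$, with equivalent norms.*

*Proof.* Put $v=u/G$ and $\mu=\partial u$. Fix $\xi\in\partial\Omega$, a small $r$ and a corkscrew centre $a$ for $B(\xi,r)$. Let $c$ be the mean of $v$ over a Whitney cube containing $a$. We claim that
$$\int_{B(\xi,2r)\cap\Omega}|v-c|\,\frac G\delta\le C\int_{B(\xi,Cr)\cap\Omega}G|\nabla v| .$$

Let $Q$ be a Whitney cube containing a point $x\in B(\xi,2r)$. Join $x$ to $a$ by a curve as in the definition of NTA. Since $\delta(a)\approx r$, each point $z$ of the curve satisfies $|z-x|\le C\delta(z)$. So each Whitney cube $P$ meeting the curve satisfies $Q\subset CP$ and $P^*\subset B(\xi,Cr)$, where $P^*$ is a slight enlargement of $P$. Poincaré's inequality along this chain gives
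$$\frac1{|Q|}\int_Q|v-c|\le C\sum_P\ell(P)^{1-n}\int_{P^*}|\nabla v| .$$
Multiply by $\int_QG/\delta$ and sum over $Q$. By (10) and Cauchy–Schwarz, $\int_{CP\cap\Omega}G/\delta\le C\ell(P)^{n-1}\inf_{P^*}G$. This proves the claim.

Let $\eta$ be a standard cutoff for $B(\xi,r)\subset B(\xi,2r)$. Apply (7) to $\eta(u-cG)$, whose normal derivative is $\eta(\mu-c\omega)$. Using $\nabla(u-cG)=G\nabla v+(v-c)\nabla G$ and the claim, we get
$$\alpha_\mu(\xi,r)\le C\int_{B(\xi,Cr)\cap\Omega}\Big(|\Delta u|+\frac Gr|\nabla v|\Big)\le C\int_{B(\xi,Cr)}\Psi .$$
Here $\Psi=|\Delta u|+G|\nabla v|/\delta$ on the collar and $\Psi=0$ elsewhere. By $(*)$, $\Psi\in L^2$.

Now $\alpha_\mu(x,r)=0$ unless $\delta(x)<r$. In that case $r^{-n}\alpha_\mu(x,r)\le C\mathcal M\Psi(y)$ for all $y\in B(x,2r)$. By the corkscrew condition, a fixed proportion of these $y$ satisfy $r/(2M)<\delta(y)<r$. Averaging over them gives
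$$\int_{\mathbb R^n}\big(r^{-n}\alpha_\mu(x,r)\big)^2dx\le C\int_{\{r/(2M)<\delta<r\}}(\mathcal M\Psi)^2 .$$
The integral of the right side against $dr/r$ is at most $C\|\Psi\|^2$. Radii bounded away from zero contribute at most $C\|\mu\|^2$. So $\mu\in\mathcal B$. The norms are equivalent by §6.1 and the open mapping theorem. ∎

It remains to prove $(*)$ in cases (a) and (b).

### 6.3 Case (a): quasicircles

Let $\mathcal S$ be the class of univalent functions on the disc $\mathbb D$ with $f(0)=0$ and $f'(0)=1$. We use two results.

*Brennan's conjecture*, proved in [O, main theorem]; see also [BIPS]. For every $\varepsilon>0$,
$$\int_0^{2\pi}|f'(re^{i\theta})|^{-2}d\theta\le C_\varepsilon(1-r)^{-1-\varepsilon}\qquad(f\in\mathcal S,\ \tfrac12\le r<1).\tag{11}$$

*The Bekollé–Bonami theorem* [BB]. Suppose $\int_Tw\int_Tw^{-1}\le C|T|^2$ for all Carleson boxes $T\subset\mathbb D$. Then the operator with kernel $|1-\bar\zeta z|^{-2}$ is bounded on $L^2(\mathbb D,w)$.

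Estimate (11) just misses the area integrability of $|f'|^{-2}$. For quasidiscs we recover it with a holomorphic motion, a method going back to Astala [A].

**Lemma 12.** *If $\phi$ maps $\mathbb D$ conformally onto a bounded quasidisc, then $w=|\phi'|^{-2}$ satisfies the Bekollé–Bonami condition.*

*Proof.* Extend $\phi$ to a quasiconformal map of $\mathbb C$ whose Beltrami coefficient is bounded by some $k\in(1/7,1)$. For $a\in\mathbb D$ put
$$f(z)=\frac{\phi\big(\frac{z+a}{1+\bar az}\big)-\phi(a)}{(1-|a|^2)\phi'(a)} .$$
This is a quasiconformal map of the sphere. Its coefficient $\kappa$ vanishes on $\mathbb D$, and $|\kappa|\le k$. The point $p=f^{-1}(\infty)$ lies outside $\mathbb D$.

For $|\lambda|<1$, let $f_\lambda$ be the quasiconformal map with coefficient $\lambda\kappa/k$, normalized by $f_\lambda(0)=0$, $f_\lambda'(0)=1$ and $f_\lambda(p)=\infty$. Then $f_\lambda|_{\mathbb D}\in\mathcal S$, and it depends holomorphically on $\lambda$ by the Ahlfors–Bers theorem. Also $f_k=f$, and $f_0(z)=z/(1-z/p)$, so $|f_0'|\ge1/4$ on $\mathbb D$.

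Fix $|z|=r$. By Koebe's distortion theorem, $\log\big(8|f_\lambda'(z)|/(1-r)\big)$ is a nonnegative harmonic function of $\lambda$. At $\lambda=0$ it is at least $\log\frac1{1-r}$. Harnack's inequality gives
$$|f'_\lambda(z)|\ge\tfrac18(1-r)^{1/4}\qquad(|\lambda|\le1/7).$$

The function $\lambda\mapsto\log\int|f'_\lambda(re^{i\theta})|^{-2}d\theta$ is subharmonic. Apply the maximum principle on $1/7<|\lambda|<1$, using the last bound on the inner circle and (11) near the outer one. With $\vartheta=\log(1/k)/\log7\in(0,1)$, we get
$$\int_0^{2\pi}|f'(re^{i\theta})|^{-2}d\theta\le C(1-r)^{-\vartheta/2-(1-\vartheta)(1+\varepsilon)} .$$
For small $\varepsilon$ this is integrable in $r$. Thus $\int_{\mathbb D}|f'|^{-2}\le C(k)$, uniformly in $a$. Changing variables,
$$|\phi'(a)|^2\int_{\mathbb D}\frac{(1-|a|^2)^6}{|1-\bar az|^8}\,w(z)\,dx\,dy\le C(k).$$

Given a Carleson box $T$, take $a\in T$ with $1-|a|\approx\operatorname{diam}T$. The last bound gives $\int_Tw\le C|T||\phi'(a)|^{-2}$. Quasisymmetry of $\phi$ and Koebe's theorem give $\operatorname{diam}\phi(T)\le C(1-|a|)|\phi'(a)|$. So $\int_Tw^{-1}=|\phi(T)|\le C|T||\phi'(a)|^2$. ∎

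We now prove $(*)$ near one boundary curve. After a cutoff, $u$ is supported near that curve. Consider the Jordan domain on the sphere that is bounded by the curve and contains $\Omega$. We may assume it is bounded, since a suitable inversion preserves harmonicity and is smooth and bi-Lipschitz near the curve. Let $\phi$ map $\mathbb D$ conformally onto this domain, and put
$$V=\frac{u\circ\phi}{1-|z|^2},\qquad F=-\Delta(u\circ\phi),\qquad w=|\phi'|^{-2}.$$
Then $\int|F|^2w=\int|\Delta u|^2<\infty$.

By reflection and Hopf's lemma, $G\circ\phi=(1-|z|^2)g$ near the circle, with $g$ smooth and positive up to the circle. By Koebe's theorem, $\delta\circ\phi\approx(1-|z|)|\phi'|$ there. So $(*)$ follows once we show that $V$ and $\nabla V$ lie in $L^2(w)$.

Write $a=1-|z|^2$, $b=1-|\zeta|^2$, $d=|z-\zeta|$ and $e=|1-\bar\zeta z|$. Then $e^2=d^2+ab$ and $b\le2e$. By conformal invariance of the Green function, $V$ is the integral of $F$ against the kernel
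$$k(z,\zeta)=\frac{\log(e/d)}{2\pi a}=\frac b{4\pi}\int_0^1\frac{dt}{d^2+tab}.$$
It satisfies
$$|\nabla_zk|\le\frac b{2\pi}\int_0^1\frac{(d+tb)\,dt}{(d^2+tab)^2},\qquad\int_0^1\frac{dt}{(d^2+tab)^2}=\frac1{d^2e^2}.$$
We claim that
$$k+|\nabla_zk|\le\frac C{de}.$$
For $k$ this follows from Cauchy–Schwarz. For the term with numerator $d$ it is immediate, and the same holds for the term with $tb$ when $d\ge b/4$. When $d<b/4$ we have $a\approx b\approx e$, and we use $(d^2+tab)^2\ge d(tab)^{3/2}$.

On $\{d\ge(1-|z|)/2\}$ we have $e\le5d$, so $1/(de)\le5/e^2$. This part is bounded on $L^2(w)$ by Lemma 12 and the Bekollé–Bonami theorem.

On $\{d<(1-|z|)/2\}$ we have $w(z)\approx w(\zeta)$ and $e\approx1-|z|\approx1-|\zeta|$. There $1/(de)$ has bounded integrals in each variable, so Schur's test applies. This proves $(*)$ and case (a). ∎

### 6.4 Case (b): approximately convex domains

**Lemma 13.** *If $\varepsilon_0(n,M)$ is small enough, there are $c>0$ and a collar on which*
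$$\delta|\nabla\log G|\ge c,\qquad D^2\log G\le\tfrac1{16}|\nabla\log G|^2\,\mathrm{Id}.\tag{12}$$

*Proof.* Suppose not. Then there are domains $\Omega_k$ with NTA constant $M$, satisfying (b) with $\varepsilon_0=1/k$, such that (12) with $c=1/k$ fails at points $x_k$ arbitrarily close to the boundary.

Translate, dilate and normalize so that $x_k=0$, $\delta_k(0)=1$ and $G_k(0)=1$. Choose the $x_k$ so that the rescaled $r_0$, $r_1$ and distance to the pole tend to infinity. By (9) and Harnack chains, a subsequence has the following properties.

- The functions $\operatorname{dist}(\cdot,\Omega_k^c)$ converge locally uniformly. Let $D\neq\mathbb R^n$ be the set where the limit is positive.
- The functions $\tilde G_k$ converge locally uniformly to a continuous $h$, which is positive and harmonic on $D$ and zero elsewhere.

*The set $D$ is convex.* Let $y,z\in D$. For some $r>0$ and all large $k$, the balls $B(y,3r)$ and $B(z,3r)$ lie in $\Omega_k$. On a fixed large ball containing them, $\Omega_k$ differs from a convex set $K_k$ by measure $o(1)$. So $K_k$ eventually contains $B(y,2r)$ and $B(z,2r)$, and hence $B(x,2r)$ for every $x\in[y,z]$. Therefore $|B(x,2r)\setminus\Omega_k|\to0$. The exterior corkscrew condition forces $x\in D$.

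By the interior corkscrew condition, $D\cap B(0,R+1)$ contains a ball of radius $R/M$ for every $R$. So the recession cone of $D$ has nonempty interior, and $D$ is a Lipschitz epigraph. By the boundary Harnack principle [JK1], $h$ is the only positive harmonic function on $D$ that vanishes on $\partial D$ and equals $1$ at $0$.

*The function $h$ is log-concave.* Let $h_R$ be the first Dirichlet eigenfunction of $D\cap B(0,R)$, with $h_R(0)=1$. It is log-concave [BL], and its eigenvalue tends to $0$. Harnack's inequality and interior estimates bound $\nabla h_R(0)$, so log-concavity gives $h_R\le e^{C|x|}$. Barriers at supporting hyperplanes then give $h_R\le C\operatorname{dist}(\cdot,\partial D)$ on bounded sets, uniformly for large $R$. A subsequence therefore converges to a positive harmonic function vanishing on $\partial D$, which must be $h$.

Thus $D^2\log h(0)\le0$. Also $\nabla h(0)\ne0$, since otherwise $h$ would have an interior maximum. As $G_k\to h$ in $C^2$ near $0$, (12) with $c=1/k$ holds at $0$ for large $k$. This is a contradiction. ∎

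Fix $r_*$ such that (12) holds on $\Omega\cap\{\delta\le r_*\}$. Let $t_0>0$ be smaller than the minimum of $G$ on $\Omega\cap\{\delta=r_*\}$. Within this collar put
$$W=\{G<t_0\},\qquad W_t=\{t<G<t_0\},\qquad\Sigma_t=\{G=t\}.$$
On the collar $|\nabla G|\approx G/\delta$. So $W_t$ is a smooth bounded open set with boundary $\Sigma_t\cup\Sigma_{t_0}$. It suffices to treat real functions.

**A Hardy inequality.** Let $f=0$ on $\Sigma_{t_0}$. Integrate
$$\operatorname{div}(f^2G\nabla G)=f^2|\nabla G|^2+2fG\nabla G\cdot\nabla f$$
over $W_t$, and bound the last term by $\frac12f^2|\nabla G|^2+2G^2|\nabla f|^2$ in absolute value. This gives
$$\int_{W_t}|\nabla G|^2f^2+2\int_{\Sigma_t}G|\nabla G|f^2\le4\int_{W_t}G^2|\nabla f|^2.\tag{13}$$

**A Reilly identity.** We use a weighted form of Reilly's argument [R]. Let $v$ be smooth on $\overline{W_t}$, zero near $\Sigma_{t_0}$, and satisfy $\nabla G\cdot\nabla v=0$ on $\Sigma_t$. Put
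$$Z=\nabla\log G,\qquad E=D^2\log G\,(\nabla v,\nabla v),$$
$$\mathcal Lv=\Delta v+2Z\cdot\nabla v=G^{-2}\operatorname{div}(G^2\nabla v)=G^{-1}\Delta(Gv).$$
Direct differentiation gives
$$\tfrac12\mathcal L|\nabla v|^2=|D^2v|^2+\nabla v\cdot\nabla\mathcal Lv-2E .$$
On $\Sigma_t$ the outer normal is $\nu=-Z/|Z|$. Differentiating $Z\cdot\nabla v=0$ along the tangent field $\nabla v$ gives $D^2v(\nu,\nabla v)=E/|Z|$. Integrating against $G^2$, we obtain
$$\int_{W_t}G^2|D^2v|^2=\int_{W_t}|\Delta(Gv)|^2+2\int_{W_t}G^2E+\int_{\Sigma_t}\frac{G^2E}{|Z|}.$$

Let $I=\int_{W_t}|\nabla G|^2|\nabla v|^2$ and $I'=\int_{\Sigma_t}G|\nabla G||\nabla v|^2$. Apply (13) to each partial derivative of $v$, and then use this identity and (12):
$$I+2I'\le4\int_{W_t}|\Delta(Gv)|^2+\tfrac12I+\tfrac14I'.$$
Hence
$$\int_{W_t}|\nabla G|^2|\nabla v|^2\le8\int_{W_t}|\Delta(Gv)|^2.\tag{14}$$

**Passage to the limit.** Let $F\in C_c^\infty(W)$ and $t<t_0/2$. Solve
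$$\operatorname{div}(G^2\nabla v_t)=GF\ \text{ in }W_t,\qquad v_t=0\ \text{ on }\Sigma_{t_0},\qquad\nabla G\cdot\nabla v_t=0\ \text{ on }\Sigma_t .$$
The problem is coercive by (13). Its solution is smooth up to the boundary, because the two boundary parts are disjoint and closed. The energy identity and (13) give
$$\|G\nabla v_t\|+\|Gv_t/\delta\|\le C\|F\|,$$
uniformly in $t$.

Apply (14) to $\chi(G)v_t$, where $\chi$ is smooth, equals $1$ on $[0,t_0/2]$ and vanishes near $t_0$. The energy bound controls the terms with derivatives of $\chi$, so
$$\int_{W_t\cap\{G<t_0/2\}}|\nabla G|^2|\nabla v_t|^2\le C\|F\|^2 .$$

Along a sequence $t\to0$, the functions $Gv_t$ converge weakly in each $H^1(W_{t'})$ to some $u$. The limit satisfies $\Delta u=F$, vanishes on $\Sigma_{t_0}$, and has $u/\delta,\nabla u\in L^2(W)$. So it is the solution in $H_0^1(W)$. By lower semicontinuity,
$$\int_{W\cap\{G<t_0/2\}}|\nabla G|^2|\nabla(u/G)|^2\le C\|\Delta u\|_{L^2(W)}^2 .$$
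By density of such $F$ in $L^2(W)$, this holds for all $u\in H^1_0(W)$ with $\Delta u\in L^2(W)$. Apply it to an element of $\mathcal D_0$ cut off near $\partial\Omega$. Since $|\nabla G|\approx G/\delta$, this proves $(*)$ and case (b). ∎

### 6.5 The counterexample in $\mathbb R^3$

Let $K\subset\mathbb R^2$ be the closed region bounded by the Koch snowflake, whose boundary has dimension $d=\log4/\log3>1$. For small $\varepsilon>0$, put $p(x')=\varepsilon\operatorname{dist}(x',\mathbb R^2\setminus K)$ and
$$\Omega=\mathbb R^3\setminus\{(x',x_3):x'\in K,\ |x_3|\le p(x')\}.$$

This domain is NTA. The Lipschitz domains $\Omega^\pm=\{\pm x_3>p(x')\}$ supply interior corkscrew balls. Interior corkscrew discs of $K$ supply exterior ones. Two points on the same side of $\{x_3=0\}$ are joined by moving away from that plane, across, and back. If $x,y$ are on opposite sides, then $p(x')\le|x-y|$. The exterior corkscrew discs of $K$ then give $z\in(\mathbb R^2\setminus K)\times\{0\}$ with $|z-x|\le C|x-y|$ and $\delta(z)\ge c|x-y|$. We join both points to $z$.

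Place the pole on $\{x_3=0\}$, so that $\omega$ is even in $x_3$. Let $h$ be a positive harmonic function on $\Omega^+$ vanishing on $\partial\Omega^+$. Its odd extension is harmonic in $\Omega$. Let $\chi$ be an even cutoff equal to $1$ near $\partial\Omega$. Then $\mu=\partial(\chi h)\in\mathcal N$ is odd in $x_3$.

Let $\lambda$ be the degree of the positive homogeneous harmonic function vanishing on the boundary of the cone $\{x_3>2\varepsilon|x'|\}$. Then $\lambda\to1$ as $\varepsilon\to0$. Comparison with translates of this cone gives $h\ge c\operatorname{dist}(\cdot,\partial\Omega^+)^\lambda$ on bounded subsets of $\Omega^+$.

Let $B=B(\xi,r)$ with $\xi\in\partial K\times\{0\}$. It contains a ball of radius $cr$ that is centred on $\partial\Omega$ and lies in $\{x_3>0\}$. The second estimate in (9), applied there to $h$ in $\Omega^+$, gives $|\mu|(B)\ge cr^{1+\lambda}$.

By reflection, $|\mu-a\omega|(B)=|\mu+a\omega|(B)$ for every $a\in\mathbb C$. The triangle inequality therefore gives
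$$\alpha_\mu(\xi,r)\ge|\mu|(B)\ge cr^{1+\lambda}.$$
The $r/2$-neighbourhood of $\partial K\times\{0\}$ has volume comparable to $r^{3-d}$. So for some $r_2>0$,
$$\|\mu\|_{\mathcal B}^2\ge c\int_0^{r_2}r^{2\lambda-1-d}\,\frac{dr}r .$$
This is infinite once $\varepsilon$ is so small that $2\lambda\le1+d$. Thus $\mu\notin\mathcal B$, which completes the proof of Theorem 4. ∎
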